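\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{clm}[thm]{Claim}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\reg}{reg}
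\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\codim}{codim}

\title[Generic Embeddings and the Koszul Property]{Generic Embeddings of Projective Schemes and the Koszul Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02, 16S37, 14N05; Secondary: 14N20}
\keywords{Koszul algebras, generic projections, Veronese subrings, generic lines, free resolutions}

\begin{document}

\begin{abstract}
We determine, asymptotically, how many generic forms are needed to embed a projective scheme with a Koszul coordinate ring. Let $B$ be the coordinate ring of a projective scheme $Z$ of positive dimension, and suppose that its $d$-th Veronese subring is Koszul, as it is for all large $d$. Map each of $m$ copies of $Z$ to $\PP^n$, where $n>\dim Z$, by generic forms of degree $d$. We prove that, for $m+d$ large, the coordinate ring of the union is Koszul if and only if $n$ reaches a threshold, and that this threshold is
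\[ (2+o(1))\sqrt{m\dim_\CC B_{2d}}. \]
For $m=1$, this says that a high Veronese embedding remains Koszul under generic projection until the number of variables has dropped to a constant times its square root. For $d=1$, it extends the theorem of Conca, Trung, and Valla on generic points, asymptotically, to generic copies of any Koszul scheme. In particular, Rice's upper bound on the number of generic lines with a Koszul coordinate ring is asymptotically sharp.
\end{abstract}

\maketitle

\section{Introduction}

A standard graded $\CC$-algebra $R$ is \textit{Koszul} if every matrix in the minimal free resolution of $\CC$ over $R$ has linear entries. Such a ring is defined by quadrics. There are two general ways of producing Koszul coordinate rings. The first is to raise the degree of an embedding. Mumford showed that a high enough Veronese embedding of a projective variety is cut out by quadrics \cite{Mu}, and Backelin strengthened this as follows; see also \cite{ERT}.

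\begin{thm}[Backelin, \cite{Ba}]\label{thm:backelin}
Let $B$ be a standard graded algebra. The Veronese subring $B^{(d)}=\bigoplus_j B_{jd}$ is Koszul for all $d\gg0$.
\end{thm}

The second is to put the pieces of a scheme in generic position.

\begin{thm}[Conca, Trung, Valla, {\cite[Theorem 4.1]{CTV}}]\label{thm:ctv}
The coordinate ring of $m$ generic points in $\PP^n$ is Koszul exactly when $n+1\geq 2\sqrt m-1$.
\end{thm}

Theorem \ref{thm:backelin} applies to every projective scheme, but it uses a complete linear system. Theorem \ref{thm:ctv} applies only to points, but it says that roughly the square root of the number of available sections is enough, and it locates the point at which the Koszul property is lost. Rice took up the same problem for lines.

\begin{thm}[Rice, \cite{Ri}]\label{thm:rice}
Let $R$ be the coordinate ring of $m$ generic lines in $\PP^n$, with $n\geq3$. If $2\lceil m/2\rceil<n$, then $R$ is Koszul. If
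\[ m>\frac1{72}\left(3(n^2+10n+13)+\sqrt{3(n-1)^3(3n+5)}\right)=\frac{n^2}{12}+O(n), \]
then $R$ is not Koszul.
\end{thm}

Here the sufficient condition is linear in $n$, while the necessary condition is quadratic. For irreducible varieties the problem is to decide which projections of a Koszul embedding are Koszul. This is already delicate for the projections of the cubic Veronese surface from one point, which were settled by Caviglia \cite{Ca} and by Caviglia and Conca \cite{CC}. Further results treat special monomial projections of Veronese varieties \cite{Vu,CMN}, or bound the degrees of the equations of an isomorphic projection \cite{KP}.

We show that the square root law of Theorem \ref{thm:ctv}, with the same constant $2$, holds for all projective schemes. Let $B$ be the coordinate ring of a projective scheme $Z$ of dimension $k\geq1$. No assumption is made on the singularities of $Z$, and it may be reducible or nonreduced. Map each of $m$ copies of $Z$ to $\PP^n$ by its own list of $n+1$ generic elements of $B_d$, and let $R(m,d,n)$ be the coordinate ring of the union of the images.

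\begin{customthm}{\ref{thm:main}}
There is a constant $\kappa$, depending only on $B$, with the following property. Let $\varepsilon>0$. For all but finitely many pairs $(m,d)$ such that $B^{(d)}$ is Koszul, there is an integer $\nu$ with
\[ 2\sqrt{m\dim B_{2d}}-\kappa\ \leq\ \nu\ \leq\ (2+\varepsilon)\sqrt{m\dim B_{2d}} \]
such that, for every $n>k$, the ring $R(m,d,n)$ is Koszul if and only if $n+1\geq\nu$.
\end{customthm}

Thus the theorems of Mumford and Backelin hold with $O(d^{k/2})$ generic sections in place of all the sections, whose number has order $d^k$. For the Koszul property this is optimal, including the constant. For instance, about $2\sqrt2\,d$ generic ternary forms of degree $d$ generate a Koszul algebra. If $Z$ is a line and $d=1$, the threshold is $m\sim n^2/12$, so the second bound of Theorem \ref{thm:rice} is asymptotically the right one.

Section \ref{section:background} collects the homological tools. In Section \ref{section:properties}, we estimate the dimensions of the rank loci of multiplication maps, and we use these estimates to find when products of generic forms span a graded piece. In Section \ref{section:koszul}, we construct Koszul subalgebras. There are two constructions, and each has an explicit error term.

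\begin{customthm}{\ref{thm:veronese}}
For $d\gg0$, the ring $R(1,d,n)$ is Koszul whenever $n+1\geq\big(2+O(d^{-1/4})\big)\sqrt{\dim B_{2d}}$.
\end{customthm}

\begin{customthm}{\ref{thm:copies}}
If $B$ is Koszul, then $R(m,1,n)$ is Koszul whenever $n+1\geq2\sqrt{m\dim B_2}+O(m^{1/4})$.
\end{customthm}

Both constructions split the variables into two halves whose mixed products fill the part of degree two. This is the classical way of reaching the bound $n^2/4$ for algebras that vanish in degree three; see \cite{CTV,FL} and \cite[Chapter 6]{PP}. Our rings are typically far from Cohen--Macaulay, so there is no reduction to that case. Instead, we choose the first half to come from a smaller Koszul algebra $C$. We then show that a generic second half generates a $C$-module with a linear resolution, even though it has barely enough elements to fill degree two.

In Section \ref{section:negative}, we prove the lower bound and deduce Theorem \ref{thm:main}. Section \ref{section:examples} contains examples and a table of thresholds. We find $\nu$ exactly for an infinite family of rational curves, but in general we determine only its leading term.

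\section{Background}\label{section:background}

All algebras are commutative, finitely generated, and $\NN$-graded, with $\CC$ in degree zero. All modules are graded and finitely generated. We write $C_+$ for the ideal of elements of positive degree in $C$, and $\Hilb_C(j)=\dim_\CC C_j$. For subspaces $X$ and $Y$, the span of the products $xy$ is denoted $XY$. The \textit{regularity} of a $C$-module $M$ is
\[ \reg_C(M)=\sup\{j-i\mid \Tor_i^C(M,\CC)_j\neq0\}. \]
We say $M$ is \textit{$q$-linear} if $\Tor_i^C(M,\CC)_j=0$ for $j\neq i+q$. The algebra $C$ is Koszul if $\CC$ is $0$-linear, or equivalently if $C_+$ is $1$-linear. In that case $C$ is generated in degree one and is defined by quadrics.

We use the following standard facts freely. The regularity of the middle term of a short exact sequence is at most the larger of the regularities of the outer terms. In particular, over a Koszul algebra, a module that vanishes in degrees greater than $q$ has regularity at most $q$. A module that vanishes in degrees less than $q$ and has regularity at most $q$ is $q$-linear. Finally, $M$ is $q$-linear if and only if the map $M_q\otimes C\to M$ is surjective and its kernel, the \textit{syzygy module} of $M$, is $(q+1)$-linear.

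\begin{rmk}\label{rmk:closure}
Suppose a class of $C$-modules is closed under shifts, that each member is generated in a single degree $q$, and that its syzygy module is a member generated in degree $q+1$. Then every member has a linear resolution.
\end{rmk}

The next lemma is well known; see \cite[Chapter 2, Section 5]{PP}. We include the short proof.

\begin{lem}\label{lem:change}
Let $C\to R$ be a finite homomorphism of algebras with $\reg_C(R)\leq1$. Every $R$-module that is $q$-linear over $C$ is $q$-linear over $R$. In particular, if $C$ is Koszul, then so is $R$.
\end{lem}

\begin{proof}
Let $M$ be such a module. Both $M_q\otimes C$ and $M_q\otimes R$ map onto $M$. Let $\Omega'$ and $\Omega$ be the respective kernels, and let $E$ be the fiber product of the two maps. We have exact sequences of $C$-modules
\[ 0\to\Omega'\to E\to M_q\otimes R\to0,\qquad 0\to\Omega\to E\to M_q\otimes C\to0. \]
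The first gives $\reg_C(E)\leq q+1$, and the second splits. Hence the $R$-module $\Omega$ is $(q+1)$-linear over $C$, and Remark \ref{rmk:closure} applies.
\end{proof}

\begin{dfn}
Let $A$ be a standard graded algebra. For a subspace $V\subseteq A_1$, consider the subalgebra
\[ A\langle V\rangle=\CC\oplus V\oplus A_2\oplus A_3\oplus\cdots. \]
Let $\nu(A)$ be the least dimension of a subspace $V$ for which $A\langle V\rangle$ is Koszul, and set $\nu(A)=\infty$ if there is none.
\end{dfn}

If $V^2=A_2$, then $A_{j+1}=A_{j-1}V^2\subseteq A_jV$ for $j\geq2$. Therefore
\begin{equation}\label{eq:generated}
\CC[V]=A\langle V\rangle\quad\text{if and only if}\quad V^2=A_2.
\end{equation}
All of our upper bounds for $\nu(A)$ come from the following criterion.

\begin{lem}\label{lem:criterion}
Let $\psi\colon C\to A$ be a homomorphism with $C$ Koszul. Let $Y\subseteq A_1$ be a subspace such that the $C$-module $M=Y\oplus A_{\geq2}$ is $1$-linear. Then $A\langle V\rangle$ is Koszul for every $V\supseteq Y+\psi(C_1)$. In particular, $\nu(A)\leq\dim C_1+\dim Y$.
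\end{lem}

\begin{proof}
The image of $\psi$ lies in $A\langle V\rangle$, and $A\langle V\rangle/M$ is concentrated in degrees $0$ and $1$. So $\reg_C(A\langle V\rangle)\leq1$, and Lemma \ref{lem:change} applies.
\end{proof}

A statement holds for \textit{general} vectors if it holds outside a proper Zariski closed subset of the space of tuples. It holds for \textit{generic} vectors if it holds outside a countable union of such subsets. For the Koszul property this agrees with the convention of \cite{CTV,Ri}. Indeed, fix a finitely generated field $F$ over which $A$ is defined. The tuples whose coordinates are algebraically independent over $F$ form the complement of such a countable union, and they are all conjugate under $\operatorname{Aut}(\CC/F)$.

\begin{prop}\label{prop:semicontinuity}
If $n+1\geq\nu(A)$, then $n+1$ generic elements of $A_1$ generate a Koszul algebra.
\end{prop}

\begin{proof}
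If $A\langle Y\rangle$ is Koszul, then so is $A\langle V\rangle$ for every $V\supseteq Y$, by Lemma \ref{lem:criterion} with $C=A\langle Y\rangle$. In particular $A$ is Koszul, which settles the case $n+1\geq\dim A_1$.

Otherwise, let $V$ be the span of $n+1$ linearly independent vectors. The algebras $A\langle V\rangle$ are given by multiplications on the fixed graded vector space $\CC\oplus\CC^{n+1}\oplus A_{\geq2}$ that depend polynomially on the vectors. Each group $\Tor_i(\CC,\CC)_j$ is computed by a finite-dimensional strand of the bar complex, so its vanishing is an open condition. One member of the family is Koszul, and therefore the generic member is Koszul. It is then generated in degree one, so it equals $\CC[V]$.
\end{proof}

We now fix the setting for the rest of the paper. Let $B$ be a standard graded algebra of Krull dimension $k+1\geq2$, and let $Z=\Proj B$. \emph{All implied constants depend only on $B$.} For any algebra $C$, let
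\[ C^{[m]}=\CC\oplus C_1^{\oplus m}\oplus C_2^{\oplus m}\oplus\cdots, \]
with componentwise multiplication, be the fiber product over $\CC$ of $m$ copies of $C$. Put
\[ A(m,d)=(B^{(d)})^{[m]}=(B^{[m]})^{(d)}, \]
and let $R(m,d,n)$ be the subalgebra of $A(m,d)$ generated by $n+1$ generic elements of degree one. The scheme $\Proj A(m,d)$ is the disjoint union of $m$ copies of $Z$. When $B$ is the coordinate ring of $Z$ and $n\geq k$, this definition of $R(m,d,n)$ agrees with the one in the introduction.

We also need regularity on a product $\Pi$ of $l$ projective spaces. For $\bu\in\NN^l$, let $|\bu|$ be the sum of its entries. A coherent sheaf $\cF$ on $\Pi$ is \textit{regular} if $H^i(\cF(-\bu))=0$ for all $i>0$ and all $\bu\in\NN^l$ with $|\bu|=i$. By the K\"unneth formula, $\cO_\Pi$ is regular.

\begin{thm}[Hering, Schenck, Smith, {\cite[Theorem 2.1]{HSS}}]\label{thm:hss}
Let $\cF$ be regular and let $\bu,\bv\in\NN^l$. Then $\cF(\bu)$ is regular and globally generated, and the map
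\[ H^0(\cF(\bu))\otimes H^0(\cO(\bv))\to H^0(\cF(\bu+\bv)) \]
is surjective.
\end{thm}

\section{Properties of Generic Linear Systems}\label{section:properties}

The goal of this section is to decide when the products of a few general forms span a graded piece. Let $U\times W\to Q$ be a bilinear map of finite-dimensional vector spaces, written as multiplication. The \textit{rank} of $\varphi\in Q^*$ is the rank of the bilinear form $(u,w)\mapsto\varphi(uw)$.

\begin{dfn}
The map $U\times W\to Q$ is \textit{$\mu$-spread} if, for every $\rho\geq0$, the elements of $Q^*$ of rank at most $\rho$ form a variety of dimension at most $\mu\rho$.
\end{dfn}

Taking $\rho=0$ shows that every nonzero $\varphi$ then has positive rank. A direct sum of $\mu$-spread maps is $\mu$-spread, because ranks add. Also, a map is $\mu$-spread if its restriction to $U'\times W$ is $\mu$-spread for some subspace $U'\subseteq U$.

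\begin{lem}\label{lem:products}
Suppose $U\times W\to Q$ is $\mu$-spread.
\begin{enumerate}[label=(\alph*)]
\item If $Y\subseteq W$ is spanned by $b\geq\mu$ general vectors, then $UY=Q$.
\item If $X\subseteq U$ and $Y\subseteq W$ are each spanned by $a$ general vectors, where $a\geq2\mu$ and $a^2\geq\dim Q$, then $XY=Q$.
\item Suppose $U=W$ and the map is symmetric. If $V\subseteq W$ is spanned by $N\geq4\mu$ general vectors, then $\dim V^2=\min\{\binom{N+1}2,\dim Q\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In each part, fix $\varphi$ of rank $\rho\geq1$. Let $c_\rho$ be the codimension of the set of tuples of vectors for which $\varphi$ vanishes on all the relevant products. Consider the incidence variety of pairs consisting of such a $\varphi$ and such a tuple. Counting its dimension shows that, for a general tuple, the functionals of rank $\rho$ that vanish on the products form a set of dimension at most
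\begin{equation}\label{eq:fiber}
\min\{\mu\rho,\dim Q\}-c_\rho.
\end{equation}
This set is stable under nonzero scalars, so it is empty if \eqref{eq:fiber} is not positive.

In (a), each vector must satisfy $\rho$ linear conditions. So $c_\rho=b\rho\geq\mu\rho$.

In (b), the quotient of $U$ by the left kernel of $\varphi$ has dimension $\rho$. The image of $X$ in this quotient has dimension $i$ on a set of codimension $(a-i)(\rho-i)$, and then each generator of $Y$ must satisfy $i$ linear conditions. So $c_\rho$ is the minimum of
\[ (a-i)(\rho-i)+ai=a\rho-i(\rho-i),\qquad 0\leq i\leq\min\{a,\rho\}. \]
If $\rho\leq2a$, this is at least $a\rho-\rho^2/4\geq a\rho/2\geq\mu\rho$. If $\rho>2a$, it is at least $(a-i)a+ai=a^2\geq\dim Q$.

In (c), the image of $V$ must be isotropic for a nondegenerate symmetric form on $\CC^\rho$. The isotropic subspaces of dimension $i\leq\rho/2$ form a variety of dimension $i(\rho-i)-\binom{i+1}2$. So $c_\rho$ is the minimum of
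\[ (N-i)(\rho-i)+\binom{i+1}2,\qquad 0\leq i\leq\min\{N,\rho/2\}. \]
If $\rho\leq2N$, this is at least
\[ \frac{(N-i)\rho+i^2}2\geq \frac{N\rho}2-\frac{\rho^2}8\geq \frac{N\rho}4\geq\mu\rho. \]
If $\rho>2N$, it is at least $(N-i)N+\binom{i+1}2\geq\binom{N+1}2$. Thus the annihilator of $V^2$ has dimension at most $\max\{0,\dim Q-\binom{N+1}2\}$.
\end{proof}

To apply the lemma to $B$, fix a linear Noether normalization $S=\CC[x_0,\ldots,x_k]\subseteq B$. Write $B$ as a quotient of a graded free $S$-module, and choose compatible term orders on $S$ and on this free module. The \textit{standard monomials} are those outside the initial module of the kernel. They form a basis of $B$, and every divisor of a standard monomial is standard. For $0\neq w\in B$, let $\ini(w)$ be the largest standard monomial that appears in $w$.

Let $U\subseteq S_t$ be spanned by monomials. Suppose that for each standard monomial $z$ of degree $d+t$ we are given a random factorization $z=uy$, where $u$ is a monomial in $U$ and $y$ is a standard monomial of degree $d$. The \textit{load} of a monomial $u$ is the sum, over all $z$, of the probability that $u$ is the first factor of $z$. The load of $y$ is defined in the same way with the second factor.

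\begin{lem}\label{lem:loads}
If every $u$ has load at most $\mu_1$ and every $y$ has load at most $\mu_2$, then $U\times B_d\to B_{d+t}$ is $(\mu_1+\mu_2)$-spread.
\end{lem}

\begin{proof}
Let $\varphi$ have rank $\rho$, with left kernel $K\subseteq U$ and right kernel $K'\subseteq B_d$. The tangent space at $\varphi$ to the variety of bilinear forms of rank $\rho$ consists of the forms that vanish on $K\times K'$ \cite[Chapter II, Section 2]{ACGH}. So the tangent space at $\varphi$ to the locus of rank $\rho$ in $B_{d+t}^*$ annihilates $KK'$. It is therefore enough to prove that $\codim KK'\leq(\mu_1+\mu_2)\rho$.

Exactly $\rho$ monomials of $U$ are not leading monomials of elements of $K$. Likewise, exactly $\rho$ standard monomials of degree $d$ are not leading monomials of elements of $K'$. Call these monomials missing. For $p\in K$ and $w\in K'$, we have $\ini(pw)=\ini(p)\ini(w)$ whenever the right side is standard. So if a standard monomial $z$ of degree $d+t$ is not the leading monomial of an element of $KK'$, then every factorization of $z$ has a missing factor. The number of such $z$ is $\codim KK'$, and it is at most the total load of the missing monomials.
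\end{proof}

Our factorizations use two facts. First, the standard monomials have a Stanley decomposition \cite{SW}. That is, they are a finite disjoint union of \textit{cones}
\[ \{z_0x^\xi\mid\xi\in\NN^J\},\qquad J\subseteq\{0,\ldots,k\}. \]
If $\delta$ is the number of cones with $|J|=k+1$, then $\Hilb_B(s)=\delta s^k/k!+O(s^{k-1})$. Cones with $J=\emptyset$ contain no monomials of large degree.

Second, let $|J|=j+1$ and let $\zeta\in\NN^J$ have $|\zeta|=s$. Choose $q$ of the $s$ linear factors of $x^\zeta$ uniformly at random, and call their product $x^\alpha$. We say that $\alpha$ is a \textit{sample of size $q$} from $\zeta$. Note that $\zeta-\alpha$ is then a sample of size $s-q$. For each fixed $\alpha$,
\begin{equation}\label{eq:sample}
\sum_{|\zeta|=s}\Pr(\alpha\mid\zeta)=\binom sq^{-1}\sum_{|\zeta|=s}\ \prod_{i\in J}\binom{\zeta_i}{\alpha_i}=\frac{\binom{s+j}{q+j}}{\binom sq}=\frac{\binom{s+j}j}{\binom{q+j}j}.
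\end{equation}
The middle equality comes from the coefficient of $t^s$ in $t^q/(1-t)^{q+j+1}$.

\begin{thm}\label{thm:hilbert}
Let $A=A(m,d)$ and $h=\dim A_2=m\Hilb_B(2d)$. If $h$ exceeds a constant depending only on $B$, then for every $n$ we have
\[ \dim R(m,d,n)_2=\min\left\{\binom{n+2}2,\,h\right\}. \]
If moreover $\binom{n+2}2\geq h$, then $R(m,d,n)_j=A_j$ for all $j\geq2$.
\end{thm}

\begin{proof}
For $d$ large, factor each standard monomial $z_0x^\xi$ of degree $2d$ as $x^\alpha\cdot z_0x^{\xi-\alpha}$, where $\alpha$ is a sample of size $d$ from $\xi$. By \eqref{eq:sample}, all loads are $O(1)$. By Lemma \ref{lem:loads}, the map $S_d\times B_d\to B_{2d}$ is $O(1)$-spread, and hence so is $B_d\times B_d\to B_{2d}$. For the finitely many remaining values of $d$, the latter map is $\Hilb_B(2d)$-spread, since $B_dB_d=B_{2d}$. Taking direct sums, we find one constant $\mu$ such that $A_1\times A_1\to A_2$ is $\mu$-spread for all $m$ and $d$.

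Let $N_0=\lceil4\mu\rceil$ and assume $h\geq\binom{N_0+1}2$. Lemma \ref{lem:products}(c) gives the formula for $n+1\geq N_0$. In particular, $N_0$ general elements satisfy no quadratic relation, which gives the formula for smaller $n$. The last assertion follows from \eqref{eq:generated}.
\end{proof}

For lines, Theorem \ref{thm:hilbert} is contained in the theorem of Hartshorne and Hirschowitz \cite{HH}.

The construction in the next section requires a small space $U$ whose loads are almost perfectly even. When $d$ has a divisor $g$ of the right size, monomials in $x_0^g,\ldots,x_k^g$ would serve. To treat every large $d$, we use two different powers. Let $e$ be the least positive integer such that
\begin{equation}\label{eq:a}
a:=\binom{e+k}k\binom{e+1+k}k\geq\sqrt{\Hilb_B(2d)}.
\end{equation}
Since $e$ and $e+1$ are coprime, there are integers $f$ and $g$ with
\begin{equation}\label{eq:d}
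d=ef+(e+1)g,\qquad 1\leq f\leq e+1.
\end{equation}
As $d\to\infty$, the number $e$ has order $d^{1/4}$, and $g=(1+O(1/e))\,d/e$ has order $e^3$. Thus $ef/g=O(1/e)$. Moreover,
\begin{equation}\label{eq:size}
a=(1+O(1/e))\frac{e^{2k}}{(k!)^2}=(1+O(1/e))\sqrt{\Hilb_B(2d)}.
\end{equation}

\begin{prop}\label{prop:twoscale}
Let $d\gg0$, and let $U\subseteq S_{d-f-g}$ be spanned by the monomials $x^{f\beta+g\alpha}$ with $|\beta|=e-1$ and $|\alpha|=e$. Then $U\times B_d\to B_{2d-f-g}$ is $\mu$-spread for some
\[ \mu=\big(1+O(d^{-1/4})\big)\sqrt{\Hilb_B(2d)}. \]
\end{prop}

\begin{proof}
Since $ef<g$, the monomial $x^{f\beta+g\alpha}$ determines the pair $(\beta,\alpha)$. Fix a cone with $|J|=j+1\geq1$, and let $z=z_0x^\xi$ be a monomial of degree $2d-f-g$ in it. Write
\[ \xi=g\zeta+w,\qquad \zeta\in\NN^J,\quad w\in\{0,\ldots,g-1\}^J. \]
The class of $|w|$ modulo $g$ does not depend on $z$. So there are $g^j$ possible remainders $w$, and each is determined by any $j$ of its entries. For a given $w$, the vector $\zeta$ runs over all elements of $\NN^J$ with a fixed sum, and this sum is $2e+O(1)$.

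We factor $z$ in two steps. First let $\alpha$ be a sample of size $e$ from $\zeta$, and put $\xi'=\xi-g\alpha$. Then $\xi'\geq w$ entrywise and $|\xi'|\geq d-O(1)$. Let $i_0$ be the index of a largest entry of $\xi'$, so that $\xi'_{i_0}\geq ef$. Next choose $\tilde\beta\in\NN^J$ with $|\tilde\beta|=e-1$, uniformly and independently of $\alpha$. Set
\[ \beta_i=\min\{\tilde\beta_i,\lfloor w_i/f\rfloor\}\ \text{ for }i\neq i_0,\qquad \beta_{i_0}=e-1-\sum_{i\neq i_0}\beta_i. \]
Then $0\leq f\beta\leq\xi'$, and we use the factorization $z=x^{f\beta+g\alpha}\cdot z_0x^{\xi'-f\beta}$.

We now bound the load that this cone places on a first factor. Fix $\gamma\in\NN^J$ with $|\gamma|=e-1$, and suppose that $\beta=\gamma$. Let $I$ be the set of $i\neq i_0$ with $\tilde\beta_i>\lfloor w_i/f\rfloor$. Then $I$ is a proper subset of $J$, and
\begin{equation}\label{eq:truncated}
\lfloor w_i/f\rfloor=\gamma_i\quad\text{for all }i\in I.
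\end{equation}
Also $\tilde\beta_i=\gamma_i$ for $i\notin I\cup\{i_0\}$, which leaves at most $e^{|I|}$ possibilities for $\tilde\beta$. Hence, given $z$ and $\alpha$, the probability that $\beta=\gamma$ is at most
\[ \theta(w)=\binom{e-1+j}j^{-1}\sum_Ie^{|I|}, \]
where the sum is over the proper subsets $I\subsetneq J$ that satisfy \eqref{eq:truncated}, including the empty set. This bound depends on $z$ and $\alpha$ only through $w$. For each $I$, at most $f^{|I|}g^{j-|I|}$ remainders satisfy \eqref{eq:truncated}. Therefore
\[ \sum_w\theta(w)\leq\binom{e-1+j}j^{-1}g^j\left(1+\frac{ef}g\right)^{j+1}. \]
For fixed $w$ and $\alpha$, Equation \eqref{eq:sample} gives $\sum_\zeta\Pr(\alpha\mid\zeta)=2^j(1+O(1/e))$. So the cone contributes at most
\[ (1+O(1/e))\,j!\,(2g/e)^j \]
to the load of $x^{f\gamma+g\alpha}$. It contributes nothing to a monomial involving a variable outside $J$. The cones with $j<k$ contribute $O(e^{2k-2})$ altogether. Summing over all cones and using \eqref{eq:size}, we see that every first factor has load at most
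\[ (1+O(1/e))\,\delta\,k!\,\frac{(2d)^k}{e^{2k}}=(1+O(1/e))\frac{\Hilb_B(2d)}a=(1+O(1/e))\sqrt{\Hilb_B(2d)}. \]

Now fix a second factor $y$. It arises only from the cone that contains it, and there are $O(e^k)$ possibilities for $\beta$. Together, $y$ and $\beta$ determine $\xi'$, and hence both $w$ and $\zeta-\alpha$. Since $\zeta-\alpha$ is a sample of size $e+O(1)$ from $\zeta$, Equation \eqref{eq:sample} shows that each $\beta$ contributes $O(1)$ to the load of $y$. So this load is $O(e^k)$, which is $O(a/e)$ because $k\geq1$. Lemma \ref{lem:loads} completes the proof.
\end{proof}

\section{Koszul Subalgebras with Few Generators}\label{section:koszul}

In this section we produce the data $C\to A$ and $Y$ required by Lemma \ref{lem:criterion}, first for large $d$ and then for large $m$. The first lemma is a variant, for incomplete linear systems, of known results on linear resolutions over Segre--Veronese rings; compare \cite{CHTV,ERT}. It reduces the linearity of an infinite resolution to the surjectivity of one map.

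\begin{lem}\label{lem:segre}
Let $\Pi$ be a product of $l$ projective spaces, and put $T_\bu=H^0(\cO_\Pi(\bu))$. Let $\be\in\NN^l$ satisfy $\be\geq\one=(1,\ldots,1)$, and let $C=\bigoplus_{i\geq0}T_{i\be}$. Suppose $\cF$ is a regular sheaf and $Y\subseteq H^0(\cF)$ satisfies
\[ Y\,T_{\be-\one}=H^0(\cF(\be-\one)). \]
Then the $C$-module
\[ M(\cF,Y)=Y\oplus\bigoplus_{i\geq1}H^0(\cF(i\be)) \]
is $0$-linear. In particular, $C$ is Koszul.
\end{lem}

\begin{proof}
By Theorem \ref{thm:hss}, we have $YT_\bv=H^0(\cF(\bv))$ for all $\bv\geq\be-\one$. So $Y$ generates both the module $M(\cF,Y)$ and the sheaf $\cF$. Consider the exact sequence
\[ 0\to\cK\to Y\otimes\cO_\Pi\to\cF\to0. \]
We claim that $\cK(\be)$ is regular. Let $\bu\in\NN^l$ with $|\bu|=i\geq1$. Since $\cO(\be)$ is regular, $H^i(\cK(\be-\bu))$ is the cokernel of
\[ Y\otimes H^{i-1}(\cO(\be-\bu))\to H^{i-1}(\cF(\be-\bu)). \]
If $i=1$, this map is surjective, because $\be-\bu\geq\be-\one$. If $i\geq2$, write $\bu=\bu'+\bu''$ in $\NN^l$ with $|\bu'|=1$. The sheaf $\cF(\be-\bu')$ is regular, so the target is zero. This proves the claim.

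The syzygy module of $M(\cF,Y)$ is $\bigoplus_{i\geq1}H^0(\cK(i\be))$, which is a shift of $M(\cK(\be),H^0(\cK(\be)))$. By Theorem \ref{thm:hss}, a regular sheaf together with all of its sections satisfies the hypothesis of the lemma. So Remark \ref{rmk:closure} applies. For the last assertion, note that $C_+$ is a shift of $M(\cO(\be),T_\be)$.
\end{proof}

\begin{thm}\label{thm:veronese}
Let $d\gg0$ and $A=B^{(d)}$. There are a Koszul algebra $C$, a homomorphism $C\to A$, and a subspace $Y\subseteq A_1$ such that $Y\oplus A_{\geq2}$ is $1$-linear over $C$ and
\[ \nu(A)\leq\dim C_1+\dim Y\leq\big(2+O(d^{-1/4})\big)\sqrt{\Hilb_B(2d)}. \]
In particular, $R(1,d,n)$ is Koszul whenever $n+1$ is at least this bound.
\end{thm}

\begin{proof}
Let $a,e,f,g$ be as in \eqref{eq:a} and \eqref{eq:d}. The forms $x_0,\ldots,x_k$ have no common zero on $Z$, so there is a finite morphism
\[ \pi\colon Z\to\Pi=\PP^k\times\PP^k,\qquad \pi=\big([x_0^f:\cdots:x_k^f],\,[x_0^g:\cdots:x_k^g]\big). \]
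It satisfies $\pi^*\cO(u_1,u_2)=\cO_Z(u_1f+u_2g)$. Put $\be=(e,e+1)$ and $C=\bigoplus_iT_{i\be}$. Then $\dim C_1=a$, and by \eqref{eq:d} substitution defines a homomorphism $C\to A$.

Let $\cF=\pi_*\cO_Z(d)$. For $|\bu|=i$ we have
\[ H^i(\cF(-\bu))=H^i(Z,\cO_Z(d-u_1f-u_2g)). \]
This is zero for $i>k$. For $1\leq i\leq k$, the twist is at least $d-kg$, which tends to infinity with $d$. So $\cF$ is regular for $d\gg0$ by Serre vanishing. For $d\gg0$ we also have $H^0(\cO_Z(s))=B_s$ for all $s\geq d$.

The image of $T_{\be-\one}$ in $S$ is the space $U$ of Proposition \ref{prop:twoscale}. By that proposition and Lemma \ref{lem:products}(a), there is a subspace $Y\subseteq B_d=H^0(\cF)$ with
\[ \dim Y\leq\big(1+O(d^{-1/4})\big)\sqrt{\Hilb_B(2d)} \]
and $UY=B_{2d-f-g}=H^0(\cF(\be-\one))$. The module $Y\oplus A_{\geq2}$ is $M(\cF,Y)(-1)$, so it is $1$-linear by Lemma \ref{lem:segre}. The remaining assertions follow from \eqref{eq:size}, Lemma \ref{lem:criterion}, and Proposition \ref{prop:semicontinuity}.
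\end{proof}

We turn to unions. It is known that fiber products of Koszul algebras are Koszul \cite{BF}. We need a version for modules, which plays the role of Lemma \ref{lem:segre}.

\begin{lem}\label{lem:fiber}
Let $C$ be Koszul and let $M^1,\ldots,M^c$ be $q$-linear $C$-modules. Let $C^{[c]}$ act on $M^i$ through its $i$-th projection to $C$. Suppose $Y\subseteq\bigoplus_iM^i_q$ projects onto every summand. Then
\[ M=Y\oplus\bigoplus_iM^i_{>q} \]
is $q$-linear over $C^{[c]}$. Its syzygy module is $\bigoplus_iK^i$, where
\[ K^i=\ker(Y\otimes C_+\to M^i_{>q}) \]
is $(q+1)$-linear over $C$. In particular, $C^{[c]}$ is Koszul.
\end{lem}

\begin{proof}
In degrees greater than $q$, the map $Y\otimes C^{[c]}\to M$ is the direct sum of the surjections $Y\otimes C_+\to M^i_{>q}$. So $Y$ generates $M$, and the syzygy module is as described. For a fixed $i$, split $Y\cong Y'\oplus M^i_q$, where $Y'$ is the kernel of the projection. Then $K^i$ is the direct sum of $Y'\otimes C_+$ and the syzygy module of $M^i$, so it is $(q+1)$-linear over $C$. Thus $\bigoplus_iK^i$ is again a module of the type in the statement, and Remark \ref{rmk:closure} applies. For the last assertion, take $M^i=C_+$ and $Y=C_1^{\oplus c}$.
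\end{proof}

\begin{lem}\label{lem:grid}
Let $C\to A$ and $Y$ be as in Lemma \ref{lem:criterion}. Then for every $m$,
\[ \nu(A^{[m]})\leq\lceil\sqrt m\,\rceil\,(\dim C_1+\dim Y). \]
\end{lem}

\begin{proof}
Let $c=\lceil\sqrt m\,\rceil$, and place the $m$ indices in distinct cells of a $c\times c$ grid. Define $C^{[c]}\to A^{[m]}$ by mapping the $i$-th copy of $C$ to every copy of $A$ in row $i$. Let $\widetilde Y\subseteq Y^{\oplus m}$ consist of the tuples that are constant on each column, so $\dim\widetilde Y\leq c\dim Y$. Let $M^i$ be the direct sum of the copies of $Y\oplus A_{\geq2}$ in row $i$. The indices in one row lie in different columns, so $\widetilde Y$ projects onto $M^i_1$. By Lemma \ref{lem:fiber}, the module $\widetilde Y\oplus A^{[m]}_{\geq2}$ is $1$-linear over $C^{[c]}$. Now apply Lemma \ref{lem:criterion}.
\end{proof}

If $B$ is Koszul, we may take $C=A=B$ and $Y=B_1$, which gives
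\begin{equation}\label{eq:explicit}
\nu(B^{[m]})\leq2\Hilb_B(1)\lceil\sqrt m\,\rceil.
\end{equation}
This has the right order in $m$ but not the right constant. To reach the right constant we take for $C$ an algebra that is itself a projection, and we check linearity over a still smaller algebra, one step later in the resolution.

\begin{thm}\label{thm:copies}
If $B$ is Koszul, then
\[ \nu(B^{[m]})\leq2\sqrt{m\Hilb_B(2)}+O(m^{1/4}). \]
In particular, $R(m,1,n)$ is Koszul whenever $n+1$ is at least this bound.
\end{thm}

\begin{proof}
By \eqref{eq:explicit}, we may assume that $m$ is large. Put
\[ r=\Hilb_B(1),\quad s=\Hilb_B(2),\quad \lambda=\max\{r,2s\},\quad a=\lceil\sqrt{ms}\,\rceil, \]
and let $c=\lceil\sqrt{2\lambda m/a}\,\rceil$ and $\ell=\lceil m/c^2\rceil$. Then $c$ has order $m^{1/4}$, so $c\geq2$ and $c^2\leq m$. Since $\ell\leq2m/c^2\leq a/\lambda$, we have
\begin{equation}\label{eq:room}
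a\geq r\ell\qquad\text{and}\qquad a\geq2s\ell.
\end{equation}
Distribute the $m$ indices among the cells of a $c\times c$ grid, with at least one and at most $\ell$ indices in each cell. This gives algebras
\[ D=B^{[c]}\ \subseteq\ \Gamma=B^{[c^2]}\ \subseteq\ A=B^{[m]}, \]
where $\Gamma$ consists of the tuples that are constant on each cell, and $D$ of those that are constant on each column. For a space $W$ of tuples, write $W(j)$ for the subspace of those that vanish at every index in column $j$.

\begin{clm}\label{clm:choice}
There are subspaces $D_1\subseteq X\subseteq\Gamma_1$ and $Y\subseteq A_1$, with $\dim X\leq a+2rc$ and $\dim Y\leq a$, such that:
\begin{enumerate}[label=(\roman*)]
\item for each column, $X$ projects onto the corresponding summand $B_1^{\oplus c}$ of $\Gamma_1$;
\item for each cell, $Y$ projects onto the corresponding summand of $A_1$;
\item for each column $j$, we have $X(j)\,Y=A_2(j)$.
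\end{enumerate}
\end{clm}

\begin{proof}
Let $X$ be spanned by $D_1$ and $rc+a$ general vectors of $\Gamma_1$. Let $Y$ be spanned by $a$ general vectors of $A_1$. Then (i) holds, and (ii) holds by \eqref{eq:room}.

Fix a column $j$. The first $rc$ general vectors project to a basis of its summand of $\Gamma_1$. Subtracting combinations of them from the other $a$ vectors, we obtain $a$ general vectors of $\Gamma_1(j)$ that lie in $X(j)$. Now consider the map
\[ \Gamma_1(j)\times A_1\to A_2(j). \]
The bilinear form given by $\varphi\in A_2(j)^*$ is block diagonal, with one block for each cell outside column $j$. Since $B_1B_1=B_2$, a block is nonzero whenever $\varphi$ has a nonzero component in that cell. So a functional of rank at most $\rho$ is supported on at most $\rho$ cells, and the map is $s\ell$-spread. We have $a\geq2s\ell$ and $a^2\geq ms$, so Lemma \ref{lem:products}(b) gives (iii).
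\end{proof}

Let $C=\Gamma\langle X\rangle$. By (i) and Lemma \ref{lem:fiber}, the module $C_+=X\oplus\Gamma_{\geq2}$ is $1$-linear over the Koszul algebra $D$. Hence $\reg_D(C)\leq1$, and $C$ is Koszul by Lemma \ref{lem:change}.

Let $M=Y\oplus A_{\geq2}$. By (ii) and Lemma \ref{lem:fiber}, applied to $\Gamma$, the map $Y\otimes\Gamma\to M$ is surjective, and its kernel $K$ is a direct sum of $2$-linear $B$-modules, one for each cell. Group these summands by columns as $K=\bigoplus_{j=1}^cK^j$. Each $K^j$ is $2$-linear over $B$, and $D$ acts on it through the $j$-th projection.

The restricted map $Y\otimes C\to M$ is still surjective. In degree two this follows from (iii) for two different columns, and in the other degrees the map is unchanged. Its kernel is
\[ \Omega=\Omega_2\oplus K_{\geq3},\qquad\text{where }\Omega_2=K_2\cap(Y\otimes X). \]

\begin{clm}\label{clm:lift}
The space $\Omega_2$ projects onto $K^j_2$ for every column $j$.
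\end{clm}

\begin{proof}
Let $\omega\in K^j_2\subseteq Y\otimes B_1^{\oplus c}$. By (i), there is an element $\omega'\in Y\otimes X$ whose component in column $j$ is $\omega$. The image of $\omega'$ in $A_2$ vanishes in column $j$, because $\omega$ is a relation. By (iii), some $\omega''\in Y\otimes X(j)$ has the same image. Then $\omega'-\omega''$ lies in $\Omega_2$ and projects to $\omega$.
\end{proof}

By Claim \ref{clm:lift} and Lemma \ref{lem:fiber}, the module $\Omega$ is $2$-linear over $D$. By Lemma \ref{lem:change}, it is $2$-linear over $C$. Therefore $M$ is $1$-linear over $C$, and Lemma \ref{lem:criterion} gives
\[ \nu(A)\leq\dim X+\dim Y\leq2a+2rc=2\sqrt{ms}+O(m^{1/4}). \]
The last assertion of the theorem follows from Proposition \ref{prop:semicontinuity}.
\end{proof}

\section{An Obstruction from the Hilbert Series}\label{section:negative}

We now show that the constant $2$ cannot be improved. If $R$ is Koszul, then its Hilbert series $H(t)$ and its Poincar\'e series $P(t)=\sum_i\dim\Tor_i^R(\CC,\CC)\,t^i$ satisfy
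\begin{equation}\label{eq:froberg}
P(t)H(-t)=1;
\end{equation}
see \cite[Chapter 2, Section 2]{PP}. As Rice does for lines \cite[Section 5]{Ri}, we combine this with the following classical result.

\begin{thm}[Vivanti, Pringsheim, {\cite[Chapter 8, Section 1]{Re}}]\label{thm:vp}
A power series with nonnegative coefficients and radius of convergence $0<t_0<\infty$ has a singularity at $t_0$.
\end{thm}

\begin{prop}\label{prop:lower}
Let $A=A(m,d)$ and $h=m\Hilb_B(2d)$. Then
\[ \nu(A)\geq2\sqrt h-\frac{\Hilb_B(3d)}{\Hilb_B(2d)}-O(h^{-1/4}). \]
In particular, $\nu(A)\geq2\sqrt h-\kappa$ for a constant $\kappa$ depending only on $B$.
\end{prop}

\begin{proof}
Suppose $A\langle V\rangle$ is Koszul, and let $N=\dim V$. We may assume that $h$ is large and that $N\leq2\sqrt h$. Put $h_j=\dim A_j=m\Hilb_B(jd)$. For $s\geq1$, the ratio $\Hilb_B(s)/s^k$ lies between two positive constants. So $h_j=O(j^kh)$, uniformly in $m$ and $d$. Hence the Hilbert series $H$ of $A\langle V\rangle$ converges for $|t|<1$, and for $0\leq t\leq\tau:=3/\sqrt h$ we have
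\[ H(-t)=1-Nt+ht^2-h_3t^3+O(ht^4). \]
In particular, $H(-\tau)\geq4-O(h^{-1/2})>1$.

By \eqref{eq:froberg}, the radius of convergence $t_0$ of $P$ is positive. If $t_0>\tau$, then $P(\tau)\geq1$ would give $H(-\tau)\leq1$. So $t_0\leq\tau$. By Theorem \ref{thm:vp}, the function $1/H(-t)$ is singular at $t_0$, which means that $H(-t_0)=0$. Dividing by $t_0$, we obtain
\[ N=2\sqrt h+\frac{(1-t_0\sqrt h)^2}{t_0}-h_3t_0^2+O(h^{-1/2}). \]
Since $N\leq2\sqrt h$ and $h_3t_0^2=O(1)$, it follows that $(1-t_0\sqrt h)^2=O(t_0)=O(h^{-1/2})$. Thus $h_3t_0^2=h_3/h+O(h^{-1/4})$, which gives the inequality.
\end{proof}

\begin{thm}\label{thm:main}
Let $B$ be a standard graded algebra of Krull dimension $k+1\geq2$, let $\kappa$ be as in Proposition \ref{prop:lower}, and let $\varepsilon>0$. For all but finitely many pairs $(m,d)$ such that $B^{(d)}$ is Koszul, the integer $\nu=\nu(A(m,d))$ has the following properties.
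\begin{enumerate}[label=(\alph*)]
\item For every $n>k$, the ring $R(m,d,n)$ is Koszul if and only if $n+1\geq\nu$.
\item We have $2\sqrt{m\Hilb_B(2d)}-\kappa\leq\nu\leq(2+\varepsilon)\sqrt{m\Hilb_B(2d)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $A=A(m,d)$ and $R=R(m,d,n)=\CC[V]$, where $V$ is the span of the $n+1$ generic elements. Since $k\geq1$, the hypothesis of Theorem \ref{thm:hilbert} holds for all but finitely many pairs $(m,d)$.

(a) If $n+1\geq\nu$, then $R$ is Koszul by Proposition \ref{prop:semicontinuity}. Suppose $n+1<\nu$. By Theorem \ref{thm:hilbert}, there are two cases. In the first, $R=A\langle V\rangle$, which is not Koszul by the definition of $\nu$. In the second, the $n+1$ generators satisfy no quadratic relation. If $R$ were Koszul, it would then be a polynomial ring in $n+1\geq k+2$ variables. This is impossible, because $R\subseteq A$ and the Hilbert polynomial of $A$ has degree $k$.

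(b) The lower bound is Proposition \ref{prop:lower}. For the upper bound, choose $m_0$ such that $\lceil\sqrt m\,\rceil\leq(1+\varepsilon/4)\sqrt m$ for $m\geq m_0$. By Theorem \ref{thm:veronese} and Lemma \ref{lem:grid}, there is an integer $d_0$ such that the bound holds when $m\geq m_0$ and $d\geq d_0$. Next apply Theorem \ref{thm:veronese} to each of the finitely many algebras $B^{[m]}$ with $m<m_0$. After increasing $d_0$, the bound holds for all $m$ and all $d\geq d_0$. Finally, let $d<d_0$ be such that $B^{(d)}$ is Koszul. Theorem \ref{thm:copies}, applied to $B^{(d)}$, gives the bound for all but finitely many $m$.
\end{proof}

For lines, we can compare the result directly with Theorem \ref{thm:rice}.

\begin{cor}\label{cor:lines}
The largest $m$ for which $m$ generic lines in $\PP^n$ have a Koszul coordinate ring is $n^2/12+O(n^{3/2})$.
\end{cor}

\begin{proof}
Take $B=\CC[x_0,x_1]$, so that $\Hilb_B(2)=3$. If $m\leq n^2/12-\lambda n^{3/2}$ for some $\lambda>0$, then $2\sqrt{3m}\leq n-6\lambda\sqrt n$ and $m^{1/4}\leq\sqrt n$. For a large enough constant $\lambda$, Theorem \ref{thm:copies} shows that the ring is Koszul. The upper bound is in Theorem \ref{thm:rice}.
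\end{proof}

\section{Examples}\label{section:examples}

We close with three examples. In the first, the upper and lower bounds meet.

\begin{eg}\label{eg:rational}
Let $B=\CC[x_0,x_1]$ and $d=2f^2$. Let $Y\subseteq B_d$ be spanned by the $4f-1$ monomials $x_0^{d-i}x_1^i$ with
\[ i\in\{0,1,\ldots,f-1\}\cup\{0,f,2f,\ldots,d\}\cup\{d-f+1,\ldots,d\}. \]
This set of exponents is an additive basis of the kind studied by Rohrbach \cite{Ro}. Let $\pi\colon\PP^1\to\PP^1$ be given by $[x_0^f:x_1^f]$, and let $e=2f$. The sheaf $\pi_*\cO(d)$ is regular. Every integer between $0$ and $2d-f$ has the form $i+fj$, with $i$ in our set and $0\leq j\leq e-1$. So Lemma \ref{lem:segre} applies to $Y$. Since $Y$ contains the image of $C_1$, Lemma \ref{lem:criterion} shows that $\CC[Y]=B^{(d)}\langle Y\rangle$ is Koszul.

On the other hand, $\Hilb_B(2d)=4f^2+1$, and Proposition \ref{prop:lower} gives $\nu(B^{(d)})\geq4f-\frac32-o(1)$. Thus $\nu(B^{(d)})=4f-1$ for large $f$. In other words, for $f\gg0$ and $n\geq2$, a generic rational curve of degree $2f^2$ in $\PP^n$ has a Koszul coordinate ring if and only if $n\geq4f-2$.
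\end{eg}

\begin{eg}
Let $B$ be a polynomial ring in $k+1\geq2$ variables, and let $d\gg0$. The algebra generated by $N$ generic forms of degree $d$ is a polynomial ring for $N\leq k+1$. By Theorem \ref{thm:main}, it fails to be Koszul from $N=k+2$ until $N$ reaches
\[ (2+o(1))\sqrt{(2d)^k/k!}, \]
and it is Koszul from then on.
\end{eg}

\begin{eg}
The bound \eqref{eq:explicit} has no hidden constants. It shows that $m$ generic $k$-planes in $\PP^n$ have a Koszul coordinate ring whenever
\[ m\leq\left\lfloor\frac{n+1}{2k+2}\right\rfloor^2. \]
For instance, this covers $625$ generic lines in $\PP^{99}$, where Theorem \ref{thm:rice} covers $98$.
\end{eg}

Two questions remain. We do not know whether $\nu(A(m,d))-2\sqrt{m\Hilb_B(2d)}$ is bounded for every $B$, as it is in Example \ref{eg:rational}. We also do not know the threshold at which $R(m,d,n)$ becomes quadratic. The two properties can differ, since five generic lines in $\PP^5$ and six generic lines in $\PP^6$ have quadratic coordinate rings that are not Koszul \cite[Section 6]{Ri}. Table \ref{table} lists some of the thresholds given by Theorem \ref{thm:main}.

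\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Generic subscheme of $\PP^n$ & $\dim A_2$ & Threshold\\
\midrule
$m$ lines & $3m$ & $m\sim n^2/12$\\
$m$ conics & $5m$ & $m\sim n^2/20$\\
$m$ planes & $6m$ & $m\sim n^2/24$\\
$m$ quadric surfaces & $9m$ & $m\sim n^2/36$\\
$m$ rational curves of degree $d$ & $m(2d+1)$ & $m(2d+1)\sim n^2/4$\\
$\PP^2$, by forms of degree $d$ & $\binom{2d+2}2$ & $n\sim2\sqrt2\,d$\\
$Z$ of degree $\delta$, by forms of degree $d$ & $\sim\delta(2d)^k/k!$ & $n\sim2\sqrt{\delta(2d)^k/k!}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Thresholds for the Koszul property}\label{table}
\end{table}

\end{document}
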